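\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage[numbers]{natbib}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\newtheorem{Remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Robust estimation of ill-conditioned precision matrices:\\
Near-minimax rates in polynomial time under cellwise contamination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of a $p$-dimensional Gaussian precision matrix in Kullback--Leibler loss when each cell of the data matrix is replaced by an outlier with probability at most $\epsilon$. Existing error bounds for this problem deteriorate polynomially with the condition number $\kappa$. We construct a polynomial-time estimator with risk $O(p^2/n)+p\,\epsilon^{1-o(1)}\operatorname{polylog}(\kappa)$ from $n$ samples, where $n$ need only be nearly linear in $p$. The contamination rate need not decrease with the dimension, and the covariance matrix need not be sparse, incoherent or of low rank. We assume that the outliers contain some independent Gaussian noise, or alternatively that the covariance satisfies a sparse eigenvalue condition. A lower bound shows that the rate is nearly optimal for ill-conditioned matrices, even for an oracle that knows which cells are corrupted. In contrast, every functional of the bivariate marginals has worst-case loss of order $p\log\kappa$ once $\kappa\gtrsim\epsilon^{-3}$. As a consequence of the upper bound, we obtain a guarantee for robust principal component analysis at every rank without incoherence.
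\end{abstract}

\section{Introduction}

Many multivariate procedures use the covariance matrix $\Sigma^*$ only through its inverse $\Omega^*$. Mahalanobis distances, regressions of one variable on the others, and Gaussian likelihoods are all sensitive to the small eigenvalues of $\Sigma^*$, which record the approximate linear relations among the variables. A natural measure of error is therefore the Kullback--Leibler loss, which compares variances on a relative scale in every direction. With clean data, the optimal risk is of order $p^2/n$ however ill-conditioned $\Sigma^*$ may be. Relative-error guarantees are also available in polynomial time when a small fraction of the rows of the data matrix is corrupted \citep{DKK19}.

Much less is known under the cellwise contamination model \citep{Alq09}, in which individual entries are corrupted and almost no row is clean. \citet{OC15} and \citet{Tarr16} proposed to estimate the covariance one pair of variables at a time. \citet{LT15} proved that such estimators have entrywise error $O(\sqrt{\log p/n}+\epsilon)$, and derived bounds for sparse precision matrices. Operator norm bounds appear in \citet{LP23}. These results control absolute errors, so they carry no relative information about directions whose variance lies below the error level. Adversarial cellwise models have been analyzed for mean estimation \citep{Liu21} and for regression with isotropic covariates \citep{DDK25}.

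A second line of work uses the dependence among the variables. Suspicious cells are detected and treated as missing \citep{Ago15}, and detection may be alternated with estimation \citep{RR21,RR24}. These methods perform well in simulations, where they are usually scored by Kullback--Leibler loss, but we know of no risk bound for them under contamination. There is a basic obstacle. Even when $\Sigma^*$ is known, locating the outliers in one row is a sparse regression problem with design matrix $(\Sigma^*)^{-1/2}$, and under a standard complexity assumption the error of polynomial-time sparse estimators must depend on the conditioning of the design in the worst case \citep{ZWJ14}. Robust principal component analysis avoids the obstacle by assuming incoherence and rank $O(p/\log^2p)$ \citep{CLMW11}. \citet{KQS23} remove incoherence, but require $rs^2=O(p)$ for rank $r$ and $s$ corrupted cells per row. \citet{CMS25} treat arbitrary designs with random supports, with a sample size at least quadratic in the sparsity. None of these results covers a general covariance matrix with a fixed fraction of corrupted cells.

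In this paper, we give a detection and imputation procedure that provably works in this setting. Its risk depends only polylogarithmically on the condition number, and is close to the risk attainable when the corrupted cells are revealed. The price is a nondegeneracy assumption in the spirit of smoothed analysis \citep{ST04}, which holds whenever the outliers carry a fixed amount of independent noise. We also show that the pairwise approach cannot achieve a comparable guarantee, even with infinitely many samples.

The main idea is as follows. An outlier escapes detection only if it falls near the value predicted from the other cells. The probability of this event should be inversely proportional to the harm that the outlier can do, so that the condition number cancels. However, the prediction depends on which other cells have been deleted, and hence on the outlier itself, and it may follow the outlier from one scale to the next. Our algorithm randomizes its deletions and keeps account of how much they reveal about each cell, which limits this feedback.

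Several ingredients are borrowed. The deletions use the exponential mechanism \citep{MT07}, the accounting resembles individual privacy filters \citep{FZ21}, and the weight updates follow \citet{Cla95}. The analysis uses Shtarkov sums \citep{Sht87}, information bounds for adaptive selection \citep{RZ16}, Gaussian data fission \citep{Lei25}, and the small-ball method \citep{KM15}. The outer loop is a form of recursive preconditioning \citep{KLSU19}.

Section~\ref{SecBack} describes the model and the estimator. Section~\ref{SecMain} states the upper and lower bounds and their consequences, and Section~\ref{SecPair} treats pairwise methods. The theorems are proved in Section~\ref{SecProofs}, with supporting lemmas deferred to the Appendix. Section~\ref{SecDisc} lists open problems.

\paragraph{Notation:} We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the semidefinite order. The principal submatrix of $M$ indexed by $S$ is $M_{SS}$. Projections are orthogonal. The symbols $c$ and $C$ denote positive absolute constants that may change between appearances. Running times are counted in real arithmetic, with eigendecompositions and exact sampling as primitives.

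\section{Background and Problem Setup}
\label{SecBack}

We observe $n$ independent and identically distributed rows
\begin{equation}
\label{EqModel}
X_k=(I-B_k)Y_k+B_kZ_k,\qquad Y_k\sim N(\mu,\Sigma^*),\qquad Z_k=Z_k^0+G_k,\qquad G_k\sim N(0,\Xi).
\end{equation}
Here $B_k$ is a diagonal matrix with entries in $\{0,1\}$, each equal to $1$ with probability at most $\epsilon$. The three objects $Y_k$, $G_k$ and $(B_k,Z_k^0)$ are independent. The joint law of $(B_k,Z_k^0)$ is otherwise arbitrary, and $\Xi\succeq0$ may be zero. Independent cellwise contamination, as in \citep{Alq09,LT15}, is a special case. So are rowwise contamination and mixtures of the two.

After rescaling, we may suppose that $\Sigma^*$ belongs to
\[
\cU(\kappa)=\{\Sigma:\ \kappa^{-1}I\preceq\Sigma\preceq I\},\qquad\kappa\ge2.
\]
Throughout, $0<\epsilon\le1/100$ and $L=\log(\kappa/\epsilon)$. We use Stein's loss
\[
\cL(\Omega,\Sigma)=\tr(\Omega\Sigma)-\log\det(\Omega\Sigma)-p=2\,\mathrm{KL}\big(N(0,\Sigma)\,\|\,N(0,\Omega^{-1})\big).
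\]
For reference, the trivial estimator $I$ has loss at most $p\log\kappa$ on $\cU(\kappa)$.

\begin{Assumption}
\label{Ass}
Let $S_k$ be the set of corrupted cells in row $k$. There is $\sigma\le1$ with $\sigma^2\ge100\epsilon$ such that $(\Sigma^*+\Xi)_{S_kS_k}\succeq\sigma^2I$ with probability at least $1-\epsilon/\sqrt\kappa$.
\end{Assumption}

Section~\ref{SecCons} gives settings in which this holds. The estimator takes $\epsilon$, $\kappa$ and an integer $d\ge1$ as inputs, and uses the parameters
\[
b=4L,\quad T=\lceil\log_2\kappa\rceil,\quad\theta=\frac1{bT},\quad A=\frac{L\epsilon^{-1/d}}{\theta^2},\quad\tau=\sqrt{C_0A},\quad\tau_t=2^{T-t}\tau.
\]
The absolute constant $C_0\ge1$ is fixed in Appendix~\ref{AppAcc}. To remove the mean, we first replace the rows by the differences $(X_{2k-1}-X_{2k})/\sqrt2$.

\subsection{Cleaning a Row}
\label{SecClean}

Let $X$ be one such difference, and let $M\succ0$ be a working covariance matrix. Put $H=M^{-1/2}$, with columns $h_1,\dots,h_p$. Draw $\xi\sim N(0,M)$, and set $X^\sharp=X+\xi$ and $x=HX^\sharp$.

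The procedure builds an increasing subspace $U$ of discarded directions. Adding $h_j$ to $U$ amounts to deleting cell $j$. At any moment, $Q$ denotes the projection onto $U^\perp$, and
\[
v_j=\frac{Qh_j}{\|Qh_j\|},\qquad z_j=\langle x,v_j\rangle,\qquad\bar v_j=\frac{Qh_j}{\sqrt{1+\|Qh_j\|^2}},
\]
with $v_j=0$ if $Qh_j=0$. When only cells have been deleted, $z_j$ is the standardized residual of $X^\sharp_j$ regressed on the other retained cells under $N(0,M)$.

Start with $U=\spn\{h_j:j\in J\}$, where $J=\{j:|X_j^\sharp|>b\}$, and call the corresponding projection $Q_0$. Give every cell the weight $w_j=\epsilon$. For each level $t=1,\dots,T$, perform three steps.
\begin{enumerate}
\item[(a)] \emph{Balance.} While $\sum_jw_j\bar v_j\bar v_j^T$ has an eigenvalue larger than $1$, add a leading eigenvector, chosen by a fixed rule, to $U$. Call the resulting projection $Q_t^-$.
\item[(b)] \emph{Search.} Choose one option at random, with probability proportional to its score. The option ``stop'' has score $1$, and each cell $k$ with $Qh_k\ne0$ has score $\epsilon\exp(|z_k|/\tau_t)$. If a cell $k$ is chosen, add $h_k$ to $U$, recompute the scores, and repeat. Let $Q_t$ and $z_j^t$ be the values of $Q$ and $z_j$ on stopping, and put $P_t=Q_t^--Q_t$.
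\item[(c)] \emph{Promote.} Call cell $j$ \emph{disturbed} at level $t$ if $\|P_th_j\|^2>\theta^2(1+\|Q_t^-h_j\|^2)$. Multiply the weight of every disturbed cell by $\epsilon^{-1/d}$. If $w_j$ reaches $1$, add $h_j$ to $U$.
\end{enumerate}
Finally, draw $\zeta\sim N(0,I)$ and use the final projection $Q$ to return the imputed row
\begin{equation}
\label{EqImpute}
\tilde Y=M^{1/2}\{QHX+(I-Q)\zeta\}.
\end{equation}
The output uses $X$, whereas all decisions use $X^\sharp$. The space $U$ grows at most $p$ times, so the cost is polynomial in $p$ and $L$.

\subsection{Precision Matrix Estimation}

Form $T$ batches of $m=\lfloor n/(4T)\rfloor$ differences and a last batch of $\lfloor n/4\rfloor$ differences. Let $M_0=I$. For $i=1,\dots,T+1$, clean each row of batch $i$ with $M=M_{i-1}$, and let $\hat\Sigma_i$ be the average of $\tilde Y\tilde Y^T$ over the batch. If $\hat\Sigma_i\not\succeq(128\kappa)^{-1}I$, abort and return $\hat\Omega=I$. Otherwise set
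\[
M_i=2\big\{I+(128\hat\Sigma_i)^{-1}\big\}^{-1}.
\]
If no round aborts, return $\hat\Omega=\hat\Sigma_{T+1}^{-1}+\epsilon I$.

\section{Main Results and Consequences}
\label{SecMain}

\subsection{Upper Bound}

\begin{Theorem}
\label{ThmUpper}
Under model~\eqref{EqModel}, suppose $\Sigma^*\in\cU(\kappa)$, Assumption~\ref{Ass} holds, and $n\ge CL(p+L)$. For every integer $d\ge1$, the estimator $\hat\Omega$ is computed in time polynomial in $n$, $p$ and $L$, and satisfies
\begin{equation}
\label{EqUpper}
\E\,\cL(\hat\Omega,\Sigma^*)\le\frac{Cp^2}{n}+\gamma p,\qquad\text{where}\quad\gamma=\frac{\epsilon^{1-1/d}(CL)^{2d+11}}{\sigma}.
\end{equation}
\end{Theorem}
The proof is given in Section~\ref{SecProofUpper}.

\begin{Remark}
The quantity $\gamma$ does not involve $p$. For fixed $\sigma$, it is small once $\epsilon$ is below a fixed negative power of $\log\kappa$. Thus the condition number may be exponentially large in a power of $1/\epsilon$. Choosing $d=\lceil\sqrt{\log(1/\epsilon)/\log L}\,\rceil$ gives
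\[
\gamma\le\frac{\epsilon}{\sigma}\,(CL)^{13}\exp\Big(C\sqrt{\log(1/\epsilon)\log L}\Big).
\]
\end{Remark}

\subsection{Lower Bound}

The next theorem shows that a term of order $\epsilon p$ is necessary, even when there is no detection problem.

\begin{Theorem}
\label{ThmLower}
Suppose $\kappa\ge16$, $n\ge p$ and $\epsilon p\ge CL$. Let $\mu=0$, let the cells be corrupted independently with probability $\epsilon$, and let $Z_k\sim N(0,I)$ be independent of $B_k$. Every estimator $\tilde\Omega$, even one that observes $B_1,\dots,B_n$, satisfies
\[
\sup_{\Sigma^*\in\cU(\kappa)}\E\,\cL(\tilde\Omega,\Sigma^*)\ge c\left\{\frac{p^2}{n}+\epsilon p\log\Big(1+\frac{\epsilon^2\kappa p}{n}\Big)\right\}.
\]
\end{Theorem}
The proof is given in Section~\ref{SecProofLower}.

\begin{Remark}
Fix $\sigma$ and let $\epsilon\to0$, with $n\ge CL(p+L)$ and $\epsilon p\ge CL$. Throughout the range
\[
\frac{n}{\epsilon^2p}\le\kappa\le\exp\big(\epsilon^{-o(1)}\big),
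\]
Theorems~\ref{ThmUpper} and~\ref{ThmLower} show that the minimax risk is of order $p^2/n+p\,\epsilon^{1+o(1)}$, and that this rate is attained in polynomial time. In this range, cellwise outliers cost at most a factor $\epsilon^{-o(1)}$ more than missing values.
\end{Remark}

\subsection{Consequences for Robust Estimation}
\label{SecCons}

\paragraph{Noisy outliers:} If $\Xi\succeq\sigma^2I$ with $100\epsilon\le\sigma^2\le1$, Assumption~\ref{Ass} holds for every covariance matrix and every contamination pattern. The outliers may be dependent and heavy-tailed, and may be tailored to $\Sigma^*$. The normally distributed outliers in the simulations of \citep{LT15} are of this noisy type. Note that $\sigma$ is measured on the scale where $\|\Sigma^*\|\le1$.

\paragraph{Arbitrary outliers:} Let $\Xi=0$, so that the outlier distribution is unrestricted, and let the cells be corrupted independently. Since $\E\exp(|S_k|)\le\exp(2\epsilon p)$, we have $|S_k|\le2\epsilon p+L$ with probability at least $1-\epsilon/\kappa$. Hence Assumption~\ref{Ass} holds if all principal submatrices of $\Sigma^*$ of that order have eigenvalues at least $\sigma^2\ge100\epsilon$. This sparse eigenvalue condition allows $\kappa$ to be arbitrarily large.

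\paragraph{Missing data:} Suppose each cell is missing with probability at most $\epsilon$, in a pattern independent of the clean data. Filling the gaps with independent $N(0,1)$ variables gives model~\eqref{EqModel} with $\sigma=1$.

\paragraph{Subspace recovery:} The method also applies to singular covariance matrices, with $\kappa$ playing the role of a target accuracy.

\begin{Corollary}
\label{CorPCA}
Under model~\eqref{EqModel} and Assumption~\ref{Ass}, let $0\preceq\Sigma^*\preceq I/2$ have any rank, and let $n\ge CL(p+L)$. A polynomial-time algorithm returns a subspace $\hat V$ such that, with probability at least $0.9$,
\[
\dim\hat V\le\rank(\Sigma^*)+\gamma p,\qquad\text{and}\qquad a^T\Sigma^*a\le C\|a\|^2/\kappa\quad\text{for all }a\perp\hat V.
\]
\end{Corollary}
The proof follows that of Theorem~\ref{ThmUpper}. No incoherence condition is placed on the range of $\Sigma^*$, and its dimension may be, for instance, $0.99p$.

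\section{Limits of Pairwise Estimation}
\label{SecPair}

The robust graphical Lasso and CLIME estimators of \citep{OC15,Tarr16,LT15} see the data through marginal scales and pairwise correlations. The population versions of these inputs are determined by the bivariate marginals of $X_k$. The next result shows that these marginals do not contain enough information.

\begin{Theorem}
\label{ThmPair}
Let $p\ge3$ and $\kappa\ge C\epsilon^{-2}$. There are two instances of model~\eqref{EqModel}, with cells corrupted independently with probability $\epsilon$, with $\Xi=I/8$, and with covariances $\Sigma_1,\Sigma_2\in\cU(\kappa)$, that have identical bivariate marginals. For every $\Omega\succ0$,
\[
\max\{\cL(\Omega,\Sigma_1),\cL(\Omega,\Sigma_2)\}\ge\tfrac12\lfloor p/3\rfloor\log(c\,\epsilon^2\kappa).
\]
\end{Theorem}
The proof is given in Section~\ref{SecProofPair}.

\begin{Remark}
When $\kappa\ge C\epsilon^{-3}$, the bound is of order $p\log\kappa$, which is the worst-case loss of ignoring the data. For $\epsilon\le1/800$, both instances satisfy Assumption~\ref{Ass}, so Theorem~\ref{ThmUpper} applies to them.
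\end{Remark}

\section{Proofs}
\label{SecProofs}

We use the following standard facts, for which see \citet{Ver18}.
\begin{enumerate}
\item[(F1)] The extreme singular values of an $m\times r$ standard Gaussian matrix, $m\ge r$, lie within $\sqrt r+t$ of $\sqrt m$ with probability at least $1-2e^{-t^2/2}$.
\item[(F2)] At least half of all $m\times r$ sign matrices have spectral norm at most $C(\sqrt m+\sqrt r)$.
\item[(F3)] For $m\ge Cp$ i.i.d.\ vectors in $\R^p$, with probability at least $1-e^{-cm}$, the empirical frequencies of all sets $\{y:|a^Ty|\ge t\}$ are within $1/4$ of their probabilities. This is the Vapnik--Chervonenkis inequality for unions of two halfspaces.
\end{enumerate}

\subsection{Proof of Theorem~\ref{ThmUpper}}
\label{SecProofUpper}

Write a difference of two observed rows as $X=Y+E$, where $Y\sim N(0,\Sigma^*)$ is the corresponding difference of clean rows. Call $M$ \emph{admissible} if $\Sigma^*\preceq M\preceq2I$. The proof rests on two lemmas about the imputed row~\eqref{EqImpute}, proved in Appendices~\ref{AppAcc} and~\ref{AppBall}. The first says that imputation is accurate on the scale of $M$. The second says that it does not destroy variance in any direction.

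\begin{Lemma}
\label{LemAcc}
If $M$ is admissible, then $\E\|M^{-1/2}(\tilde Y-Y)\|^2\le\eta p$, where $\eta=\epsilon^{1-1/d}(CL)^{2d+9}/\sigma$.
\end{Lemma}

\begin{Lemma}
\label{LemBall}
If $M$ is admissible, then $P\big((a^T\tilde Y)^2\ge a^T\Sigma^*a/32\big)\ge1/2$ for every $a\in\R^p$.
\end{Lemma}

Let $\bar\Sigma_i$ and $R_i$ be the empirical second moment matrices of $Y$ and of $M_{i-1}^{-1/2}(\tilde Y-Y)$ in batch $i$. Since $T\le2L$, we have $m\ge C(p+L)$. Condition on the earlier batches and suppose $M_{i-1}$ is admissible. Then $\E\tr R_i\le\eta p$ by Lemma~\ref{LemAcc}. By Lemma~\ref{LemBall}, (F1) and (F3), with probability at least $1-3e^{-cm}$,
\begin{equation}
\label{EqGood}
\hat\Sigma_i\succeq\Sigma^*/128\qquad\text{and}\qquad\bar\Sigma_i\preceq2\Sigma^*.
\end{equation}
In that case the algorithm does not abort. Moreover $M_i$ is admissible, because $M_i^{-1}$ is the average of $I$ and $(128\hat\Sigma_i)^{-1}$, both of which are at most $(\Sigma^*)^{-1}$. Since $M_0$ is admissible, the event $\mathcal G$ that~\eqref{EqGood} holds in all rounds has probability at least $1-3(T+1)e^{-cm}\ge1-(\epsilon/\kappa)^2$. Also $\E[\ind_{\mathcal G}\tr R_i]\le\eta p$ for each $i$.

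On $\mathcal G$, we have
\[
M_i\preceq256\hat\Sigma_i\preceq1024\,\Sigma^*+512\,M_{i-1}^{1/2}R_iM_{i-1}^{1/2}.
\]
At most $1024\tr R_i$ eigenvalues of $R_i$ exceed $1/1024$. Therefore
\[
a^TM_ia\le1024\,a^T\Sigma^*a+\tfrac12a^TM_{i-1}a
\]
for all $a$ in a subspace of codimension at most $1024\tr R_i$. Intersect these subspaces for $i\le T$, and note that $2^{-T}M_0\preceq\Sigma^*$. This gives
\begin{equation}
\label{EqSandwich}
a^TM_Ta\le2049\,a^T\Sigma^*a\quad\text{on a subspace of codimension }r,\qquad\E[\ind_{\mathcal G}\,r]\le1024\,T\eta p.
\end{equation}
Thus $\Gamma=M_T^{-1/2}\Sigma^*M_T^{-1/2}$ has eigenvalues in $[1/(2\kappa),1]$, and at most $r$ of them are below $1/2049$.

Now consider the last batch, of size $m'=\lfloor n/4\rfloor$. Let $G$ and $V$ be the matrices with columns $\Gamma^{-1/2}M_T^{-1/2}Y/\sqrt{m'}$ and $M_T^{-1/2}(\tilde Y-Y)/\sqrt{m'}$. Given the earlier batches, $\sqrt{m'}\,G$ is standard Gaussian, so $\E\|GG^T-I\|_F^2=p(p+1)/m'$. Also $\|V\|_F^2=\tr R_{T+1}$. Stein's loss is invariant under linear changes of variables, so Lemma~\ref{LemStein} in Appendix~\ref{AppAux} gives
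\[
\E\big[\ind_{\mathcal G}\,\cL(\hat\Sigma_{T+1}^{-1},\Sigma^*)\big]\le C\big(p^2/n+\eta p+LT\eta p\big).
\]
Adding $\epsilon I$ to the precision matrix increases the loss by at most $\epsilon\tr\Sigma^*\le\epsilon p$. Finally, $\epsilon I\preceq\hat\Omega\preceq(128\kappa+1)I$ always holds. The loss is therefore at most $p(128\kappa+1+L)$, and $\mathcal G^c$ contributes at most $C\epsilon p$. This proves~\eqref{EqUpper}.\qed

\paragraph{Proof of Corollary~\ref{CorPCA}:} Add independent $N(0,1/\kappa)$ noise to every cell. The result has the law of model~\eqref{EqModel} with covariance $\Sigma^*+I/\kappa\in\cU(\kappa)$ and with $\Xi+I/\kappa$ in place of $\Xi$. Run the algorithm, and let $\hat V$ be spanned by the eigenvectors of $M_T$ with eigenvalue above $2049/\kappa$. On $\mathcal G$, the variance bound follows from $\Sigma^*\preceq M_T$. Intersecting the subspace in~\eqref{EqSandwich} with the kernel of $\Sigma^*$ shows that $\dim\hat V\le\rank(\Sigma^*)+r$. Markov's inequality completes the proof.\qed

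\subsection{Proof of Theorem~\ref{ThmLower}}
\label{SecProofLower}

For $\bar\Sigma=(\Sigma+\Sigma')/2$ and any $\Omega\succ0$, expanding the definition of the loss and using $\cL(\Omega,\bar\Sigma)\ge0$ gives
\begin{equation}
\label{EqTwo}
\cL(\Omega,\Sigma)+\cL(\Omega,\Sigma')\ge2\log\det\bar\Sigma-\log\det\Sigma-\log\det\Sigma'.
\end{equation}

Let $1\le r\le p/2$. By (F2) and a greedy packing at Hamming distance $(p-r)r/8$, there is a set of at least $\exp(pr/8)$ matrices $\Delta\in\{\pm p^{-1/2}\}^{(p-r)\times r}$ with $\|\Delta\|\le C_2$, any two of which satisfy $\|\Delta-\Delta'\|_F^2\ge r/4$. Here $C_2\ge1$ is an absolute constant. Let $[O_0,O_1]$ be an orthogonal matrix whose first block has $r$ columns. For $4/\sqrt\kappa\le\delta\le1$ and $0<\rho\le1/C_2$, let $\Sigma_\Delta$ be the covariance matrix of
\[
\tfrac12\big\{O_0(\delta\zeta_0+\rho\Delta^T\zeta_1)+O_1\zeta_1\big\},\qquad(\zeta_0,\zeta_1)\sim N(0,I).
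\]
Then $\Sigma_\Delta\in\cU(\kappa)$. By a Schur complement computation, the right side of~\eqref{EqTwo} for $\Sigma_\Delta$ and $\Sigma_{\Delta'}$ equals
\[
2\log\det\Big(I+\frac{\rho^2}{4\delta^2}(\Delta-\Delta')^T(\Delta-\Delta')\Big)\ge cr\log(1+\rho^2/\delta^2).
\]
The inequality uses concavity of the logarithm and the two norm bounds on $\Delta-\Delta'$.

Let $K_\Delta$ be the Kullback--Leibler divergence from the law of $(X_1,B_1)$ under $\Sigma_\Delta$ to its law under $\Sigma_0$. If $K_\Delta\le pr/(32n)$ for all $\Delta$, Fano's inequality shows that the maximum risk is at least $cr\log(1+\rho^2/\delta^2)$. The divergence between the laws of a complete clean row is $\rho^2\|\Delta\|_F^2/(2\delta^2)\le\rho^2r/(2\delta^2)$. Taking $r=\lfloor p/2\rfloor$, $\delta=1$ and $\rho^2=cp/n$ yields the term $p^2/n$.

For the other term, take $r=\lceil\epsilon p/100\rceil$, $\delta=4/\sqrt\kappa$ and $\rho^2=c\epsilon^2p/n$. Write $S=S_1$, and let a subscript $S$ select rows. For a $p\times r$ standard Gaussian matrix $G$, (F1) and a Chernoff bound for $|S|$ show that $\|G\|\le3\sqrt p$ and $G_S^TG_S\succeq(\epsilon p/16)I$, except with probability $Ce^{-c\epsilon p}\le\epsilon^2/\kappa$. Hence some fixed matrix $O_0=G(G^TG)^{-1/2}$ satisfies $O_{0,S}^TO_{0,S}\succeq(\epsilon/144)I$ with probability at least $1-\epsilon^2/\kappa$ over $S$. For such $S$,
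\[
(\Sigma_0)_{S^cS^c}\succeq\tfrac14\big(I-O_{0,S^c}O_{0,S^c}^T\big)\succeq(\epsilon/576)I.
\]
We also have $\|\Sigma_\Delta-\Sigma_0\|\le C\rho\le\epsilon/1152$ and $\|\Sigma_\Delta-\Sigma_0\|_F^2\le C\rho^2r$. The divergence between the laws of the uncorrupted cells is therefore at most $C\rho^2r/\epsilon^2$. For the remaining $S$ it is at most $\kappa\rho^2r$, by the bound for a complete row. Thus $K_\Delta\le C\rho^2r/\epsilon^2\le pr/(32n)$, which yields the second term.\qed

\subsection{Proof of Theorem~\ref{ThmPair}}
\label{SecProofPair}

We construct one block of three variables. The full instances consist of $\lfloor p/3\rfloor$ independent copies, together with at most two independent variables having the same law in both instances.

Let $\delta_1=1/\kappa\le\delta_2=c_0\epsilon^2$. For $a=1,2$, let $\Sigma_a$ have diagonal entries $1/2$ and off-diagonal entries $\delta_a/2-1/4$. Its eigenvalues are $\delta_a$ and $3/4-\delta_a/2$ (twice). Its $2\times2$ principal submatrices equal a common matrix $\Sigma_a'\succeq I/4$. The signed measure
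\[
\nu_0=N(0,\Sigma_1'-I/8)-N(0,\Sigma_2'-I/8)
\]
has zero univariate marginals and total variation at most $C\delta_2$.

For each of the three pairs of coordinates, place $\nu_0$ on that pair and a unit mass at zero on the third coordinate. Let $\nu$ be $(1-\epsilon)^2\epsilon^{-2}$ times the sum of these three measures. Every bivariate marginal of $\nu$ equals $(1-\epsilon)^2\epsilon^{-2}\nu_0$. Its positive and negative parts $\nu^+$ and $\nu^-$ have the same mass, which is at most $1$ if $c_0$ is small. Let $Z^0$ be independent of $B$, with law $\nu^-$ in the first instance and $\nu^+$ in the second, in each case completed to a probability measure by an atom at the origin.

The univariate laws of $Y$ and $Z$ agree in the two instances. Within a block, the laws of a pair of observed cells thus differ by
\[
(1-\epsilon)^2\{N(0,\Sigma_1')-N(0,\Sigma_2')\}-\epsilon^2\cdot(1-\epsilon)^2\epsilon^{-2}\,\nu_0*N(0,I/8)=0.
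\]
Cells in different blocks are independent, so all bivariate marginals agree. Since $\Sigma_1$ and $\Sigma_2$ commute, each block contributes at least $\log\{(\delta_1+\delta_2)^2/(4\delta_1\delta_2)\}\ge\log(c_0\epsilon^2\kappa/4)$ to the right side of~\eqref{EqTwo}.\qed

\section{Discussion}
\label{SecDisc}

We have shown that ill-conditioning is not a computational barrier to cellwise robust estimation under Assumption~\ref{Ass}. Detection and imputation can attain nearly the minimax Kullback--Leibler rate in polynomial time, in a regime where pairwise functionals fail.

Several questions remain. Theorem~\ref{ThmUpper} does not cover noiseless outliers combined with a completely arbitrary covariance matrix, nor outliers that depend on the clean row. It would also be useful to measure $\sigma$ against the marginal variances instead of $\|\Sigma^*\|$, so as to accommodate strong factors. Our bounds differ by a factor $\epsilon^{-o(1)}$ and by powers of $L$, and we have not determined the rate for small $\kappa$. Structured versions with $n<p$ are also open. Finally, our constants are far from practical, and we make no claim about empirical performance.

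\appendix

\section{Proofs of supporting lemmas}

Throughout Appendices A and~\ref{AppSearch}, the matrix $M$ is admissible, so $\|H\|\le\sqrt\kappa$. The \emph{transcript} $\omega$ of the cleaning procedure consists of the set $J$ and the sequence of choices made in the searches. It determines every projection and every weight. We write $N_t=\rank P_t$ for the number of cells chosen at level $t$.

We first record the structure of $X=Y+E$, where $X=(X_1-X_2)/\sqrt2$ and $Y=(Y_1-Y_2)/\sqrt2$. Let
\[
\Theta=(B_1,Z_1^0,B_2,Z_2^0),\qquad S=S_1\cup S_2,\qquad D=(B_1+B_2)/2.
\]
Then $E=\{B_1(Z_1-Y_1)-B_2(Z_2-Y_2)\}/\sqrt2$ vanishes outside $S$. Also $P(j\in S)\le2\epsilon$, $\E D\preceq\epsilon I$, and $Y$ is independent of $\Theta$. Given $\Theta$, the pair $(Y,E)$ is Gaussian, with
\begin{equation}
\label{EqCov}
\Cov(Y,E\mid\Theta)=-\Sigma^*D,\qquad\Cov(E\mid\Theta)=\tfrac12\sum_{k=1}^2B_k(\Sigma^*+\Xi)B_k.
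\end{equation}
Call $\Theta$ \emph{regular} if both rows satisfy the eigenvalue bound in Assumption~\ref{Ass}. This fails with probability at most $2\epsilon/\sqrt\kappa$. For regular $\Theta$, we have $\Cov(E\mid\Theta)\succeq\sigma^2D$, and $D_{SS}\succeq I/2$.

Put $W=Y+\xi$, $g=HW$ and $s=HE$, so that $X^\sharp=W+E$ and $x=g+s$. The vector $W$ is independent of $\Theta$, its coordinates have variance at most $3$, and $\Cov(g)\preceq2I$.

\subsection{Proof of Lemma~\ref{LemAcc}}
\label{AppAcc}

Let $\Pi$ be the projection onto the sum of the final space $U$ and $\spn\{h_j:j\in S\}$. Define
\[
\Lambda=e^6\{7b(T+1)\}^d,\qquad K=\frac{14b^3\Lambda\epsilon p}{\sigma},\qquad F=\sum_{t=1}^T\frac{\E\|P_tx\|^2}{\tau_t^2},\qquad\Psi=\E\|\Pi g\|^2.
\]
The next two lemmas are proved in Appendix~\ref{AppSearch}.

\begin{Lemma}
\label{LemCorr}
We have $\E\|Q_0s\|^2\le K\tau_0^2$, and $\E\langle Q_tx,s\rangle\le K\tau_t^2$ for $1\le t\le T$.
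\end{Lemma}

\begin{Lemma}
\label{LemInfo}
Each of $\Psi$, $\E\|\Pi HY\|^2$ and $\E\rank\Pi$ is at most $C_1A(F+\epsilon pT)$, where the absolute constant $C_1\ge1$ does not depend on $C_0$.
\end{Lemma}

Since $Q_ts$ lies in the range of $\Pi$,
\[
\|Q_ts\|^2=\langle Q_tx,s\rangle-\langle g,Q_ts\rangle\le\langle Q_tx,s\rangle+\tfrac12\|\Pi g\|^2+\tfrac12\|Q_ts\|^2.
\]
Lemma~\ref{LemCorr} therefore gives
\begin{equation}
\label{EqHidden}
\E\|Q_ts\|^2\le2K\tau_t^2+\Psi,\qquad0\le t\le T.
\end{equation}
Next, $P_t\preceq Q_{t-1}$ and $P_t\preceq\Pi$, so
\[
\E\|P_tx\|^2\le2\E\|Q_{t-1}s\|^2+2\Psi\le16K\tau_t^2+4\Psi.
\]
Summing over $t$ yields $F\le16KT+6\Psi/\tau^2$. As $\epsilon p\le K$, Lemma~\ref{LemInfo} now gives
\[
\Psi\le C_1A(17KT+6\Psi/\tau^2).
\]
Take $C_0=12C_1$. Since $\Psi\le2p$ is finite, we conclude that $\Psi\le34C_1AKT$ and $F\le33KT$.

For the final projection $Q\preceq Q_T$, we have $H(\tilde Y-Y)=Qs+(I-Q)(\zeta-HY)$, and $I-Q\preceq\Pi$. By~\eqref{EqHidden} and Lemma~\ref{LemInfo},
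\[
\E\|H(\tilde Y-Y)\|^2\le\E\|Q_Ts\|^2+\E\rank\Pi+\E\|\Pi HY\|^2\le CAKT.
\]
It remains to substitute $T\le2L$, $A\le64L^5\epsilon^{-1/d}$ and $K\le CL^3(84L^2)^d\epsilon p/\sigma$.\qed

\subsection{Proof of Lemma~\ref{LemBall}}
\label{AppBall}

Let $\Sigma_\Theta=\Cov(Y\mid\Theta,E)$. For regular $\Theta$, equation~\eqref{EqCov} gives $\Sigma^*-\Sigma_\Theta\preceq\sigma^{-2}\Sigma^*D\Sigma^*$. The right side has expectation at most $\epsilon\sigma^{-2}(\Sigma^*)^2\preceq\Sigma^*/100$. By Markov's inequality, with probability at least $1-2\epsilon-1/50\ge0.96$,
\begin{equation}
\label{EqHalf}
a^T\Sigma_\Theta a\ge\tfrac12a^T\Sigma^*a.
\end{equation}

Now condition on $\Theta$, $E$, $W$ and the transcript, which fixes $Q$. The transcript depends on the data only through $W+E$. Hence $HY$ is conditionally Gaussian with covariance $\Gamma_\Theta(I+\Gamma_\Theta)^{-1}\succeq\Gamma_\Theta/2$, where $\Gamma_\Theta=H\Sigma_\Theta H\preceq I$. With $u=M^{1/2}a$, the variable $a^T\tilde Y$ is conditionally Gaussian with variance at least
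\[
\tfrac12\|\Gamma_\Theta^{1/2}Qu\|^2+\|(I-Q)u\|^2\ge\tfrac14\|\Gamma_\Theta^{1/2}u\|^2=\tfrac14a^T\Sigma_\Theta a.
\]
Under~\eqref{EqHalf}, this is at least $a^T\Sigma^*a/8$. A Gaussian variable with any mean exceeds half its standard deviation in absolute value with probability at least $0.6$. Since $0.96\times0.6>1/2$, the lemma follows.\qed

\section{Lemmas for the randomized search}
\label{AppSearch}

At the moments when they are chosen, the vectors $v_k$ of the cells chosen at level $t$ form an orthonormal basis of the range of $P_t$. We use this fact repeatedly.

\begin{Lemma}
\label{LemStop}
For every value of $X^\sharp$ and every level $t$,
\[
\sum_j\E\exp(|z_j^t|/\tau_t)\le2p/\epsilon,\qquad\text{and}\qquad\E N_t\le\E\|P_tx\|^2/\tau_t^2+3\epsilon p.
\]
\end{Lemma}

\begin{proof}
In each state of the search, the probability of choosing a cell equals its score times the probability of stopping. Mark some of the available cells in each state, and sum over states. The expected number of marked choices then equals the expected total score of the marked cells in the state where the search stops.

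Marking all available cells shows that their total score on stopping has mean $\E N_t\le p$. Unavailable cells have $z_j^t=0$, so the first bound follows. Marking the cells with $|z_k|<\tau_t$ shows that on average at most $3\epsilon p$ of them are chosen. The other choices number at most $\|P_tx\|^2/\tau_t^2$, because $\|P_tx\|^2$ is the sum of $z_k^2$ over all choices.
\end{proof}

The next lemma is the core of the argument. Let $\mathcal C_{jt}$ be the event that $|z_j^i|\le b\tau_i$ for all $1\le i\le t$.

\begin{Lemma}
\label{LemSurvive}
Fix $j$, $t\ge1$, and all coordinates of $X^\sharp$ except $y=X_j^\sharp$. Let $\E_y$ denote expectation over the searches. Then
\[
\int_\R\E_y\big[\|Q_th_j\|\,\ind_{\mathcal C_{jt}}\big]\,dy\le2b\tau_t\Lambda.
\]
\end{Lemma}

\begin{proof}
The integrand vanishes outside $I_0=[-b,b]$, and $J$ is constant on $I_0$. Let $\omega_i$ be the sequence of choices at level $i$, and let $\pi(\omega_i\mid\omega_{<i},y)$ be its conditional probability. Given $\omega_1,\dots,\omega_i$, the statistic $z_j^i$ is affine in $y$ with slope $\|Q_ih_j\|$. Thus $I_i=\{y\in I_0:|z_j^i|\le b\tau_i\}$ is an interval determined by $\omega_1,\dots,\omega_i$, and its length satisfies
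\[
|I_i|\le2b,\qquad|I_i|\,\|Q_ih_j\|\le2b\tau_i.
\]
These bounds also hold for $i=0$, since $\tau_0\ge\sqrt\kappa$. As $Q_i^-\preceq Q_{i-1}$ and $\tau_{i-1}=2\tau_i\ge2$, it follows that
\begin{equation}
\label{EqLength}
|I_{i-1}|\sqrt{1+\|Q_i^-h_j\|^2}\le2b+4b\tau_i\le6b\tau_i.
\end{equation}
The event $\mathcal C_{jt}$ requires $y\in I_i$ for all $i\le t$. Bound the probability of $\omega_i$ by its supremum over $I_{i-1}$, and integrate over $I_t$. The integral in the lemma is then at most
\begin{equation}
\label{EqShtarkov}
2b\tau_t\sum_{\omega_1,\dots,\omega_t:\ Q_th_j\ne0}\ \prod_{i=1}^t\ \sup_{y\in I_{i-1}}\pi(\omega_i\mid\omega_{<i},y),
\end{equation}
where a supremum over the empty set is zero.

\emph{One level.} Fix $\omega_{<i}$ with $I_{i-1}$ nonempty, and fix $\beta\ge0$. We claim that
\begin{equation}
\label{EqOneLevel}
\sum_{\omega_i:\ \|P_ih_j\|\le\beta}\ \sup_{y\in I_{i-1}}\pi(\omega_i\mid\omega_{<i},y)\le1+|I_{i-1}|\,\beta/\tau_i.
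\end{equation}
Consider a modified search that forbids any choice making the running sum of $\langle v_k,h_j\rangle^2$ exceed $\beta^2$. The forbidden options do not depend on $y$. The law $\tilde\pi_y$ of this search is supported on the paths in the sum. It gives each of them at least its original probability, because removing options only decreases the normalizing constants.

For almost every $y$, the logarithm of the score of cell $k$ has derivative $\pm\langle v_k,h_j\rangle/\tau_i$, and that of ``stop'' has derivative zero. Hence $\partial_y\log\tilde\pi_y(\omega_i)$ is the sum, over the steps, of this derivative for the chosen option minus its conditional mean. These terms are martingale differences under $\tilde\pi_y$, so
\[
\E_{\tilde\pi_y}(\partial_y\log\tilde\pi_y)^2\le\E_{\tilde\pi_y}\sum_{k\text{ chosen}}\langle v_k,h_j\rangle^2/\tau_i^2\le\beta^2/\tau_i^2.
\]
By the Cauchy--Schwarz inequality, $\sum_{\omega_i}|\partial_y\tilde\pi_y(\omega_i)|\le\beta/\tau_i$. Each $\tilde\pi_y(\omega_i)$ is Lipschitz in $y$, so for any fixed $y_0\in I_{i-1}$,
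\[
\sup_{y\in I_{i-1}}\tilde\pi_y(\omega_i)\le\tilde\pi_{y_0}(\omega_i)+\int_{I_{i-1}}|\partial_y\tilde\pi_y(\omega_i)|\,dy.
\]
Summing over $\omega_i$ proves~\eqref{EqOneLevel}.

\emph{All levels.} Paths that do not disturb $j$ are covered by $\beta=\theta(1+\|Q_i^-h_j\|^2)^{1/2}$. By~\eqref{EqLength} and~\eqref{EqOneLevel}, they contribute at most $1+6b\theta=1+6/T$. All paths are covered by $\beta=\|Q_i^-h_j\|$, and together they contribute at most $1+6b\le7b$.

A cell is deleted after its $d$th disturbance. So if $Q_th_j\ne0$, cell $j$ is disturbed at no more than $d$ of the first $t$ levels. There are at most $(T+1)^d$ choices for this set of levels. For each choice, sum over $\omega_t,\omega_{t-1},\dots,\omega_1$ in turn. The sum in~\eqref{EqShtarkov} is at most $(T+1)^d(7b)^d(1+6/T)^T\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemCorr}]
If $j\in J$, then $Q_th_j=0$ for all $t$. Otherwise $|E_j|\le b+|W_j|$. Since $\E(b+|W_j|)^2\le4b^2$ and $W$ is independent of $S$,
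\[
\E\|Q_0s\|^2\le\kappa\,\E\sum_{j\in S}(b+|W_j|)^2\le8b^2\kappa\epsilon p\le K\tau_0^2.
\]
For $t\ge1$, we have
\[
\langle Q_tx,s\rangle\le\sum_{j\in S}(b+|W_j|)\,\|Q_th_j\|\,|z_j^t|.
\]
We split each term into three cases.

\emph{Case 1: $\mathcal C_{jt}$ holds and $\Theta$ is regular.} Put $V=\Cov(Y,E_S\mid\Theta)$. Since $M\succeq\Sigma^*$,
\[
V^T(\Sigma^*+M)^{-1}V\preceq\tfrac12V^T(\Sigma^*)^{-1}V\preceq\tfrac12\Cov(E_S\mid\Theta).
\]
Hence $\Cov(E_S\mid\Theta,W)\succeq\frac12\Cov(E_S\mid\Theta)\succeq\sigma^2I/4$. Given $\Theta$, $W$ and the other coordinates of $E$, the variable $X_j^\sharp$ with $j\in S$ thus has density at most $1/\sigma$, while the rest of $X^\sharp$ is fixed. By Lemma~\ref{LemSurvive}, this case contributes at most
\[
b\tau_t\cdot2\epsilon p\cdot2b\cdot\frac{2b\tau_t\Lambda}{\sigma}=\frac{8b^3\Lambda\epsilon p}{\sigma}\,\tau_t^2.
\]

\emph{Case 2: $\mathcal C_{jt}$ holds and $\Theta$ is not regular.} This case contributes at most
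\[
b\tau_t\cdot\sqrt\kappa\cdot2bp\cdot2\epsilon/\sqrt\kappa=4b^2\epsilon p\,\tau_t.
\]

\emph{Case 3: $\mathcal C_{jt}$ fails.} Let $\chi_j=\max_{1\le i\le T}|z_j^i|/\tau_i$, so that $\chi_j>b$ and $|z_j^t|\le\chi_j\tau_t$. Lemma~\ref{LemStop} and $e^{-b}=(\epsilon/\kappa)^4$ give
\[
\sum_j\E\big[\chi_j^2\ind_{\{\chi_j>b\}}\big]\le b^2e^{-b}\sum_j\E e^{\chi_j}\le\frac{2Tpb^2e^{-b}}{\epsilon}\le\frac{b^2\epsilon^2p}{\kappa}.
\]
By the Cauchy--Schwarz inequality, this case contributes at most
\[
\sqrt\kappa\,\tau_t\,(4b^2p)^{1/2}(b^2\epsilon^2p/\kappa)^{1/2}=2b^2\epsilon p\,\tau_t.
\]
The three contributions sum to at most $K\tau_t^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemInfo}]
Let $N=\sum_tN_t$. Lemma~\ref{LemStop} gives $\E N\le F+3\epsilon pT$. Also $\E|J|\le(2\epsilon+2e^{-b^2/6})p\le3\epsilon p$.

\emph{Dimension.} After balancing at level $t$, we have $\sum_jw_j\bar v_j\bar v_j^T\preceq I$. For these vectors $\bar v_j$, cell $j$ is disturbed exactly when $\|P_t\bar v_j\|^2>\theta^2$. Hence
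\[
\theta^2\sum_{j\text{ disturbed}}w_j\le\tr\Big(P_t\sum_jw_j\bar v_j\bar v_j^T\Big)\le N_t.
\]
The final weights $w_j^*$ therefore have total $w^*\le\epsilon p+\epsilon^{-1/d}\theta^{-2}N$. Promotion deletes at most $w^*$ cells, since each of them has weight $1$.

To count the balancing steps, consider the potential $\sum_jw_j^*\log(1+\|Qh_j\|^2)$. It is nonnegative, never increases, and starts below $Lw^*$. Adding a unit vector $u\perp U$ to $U$ lowers $\log(1+\|Qh_j\|^2)$ by $-\log(1-\langle u,\bar v_j\rangle^2)\ge\langle u,\bar v_j\rangle^2$. Each balancing step thus lowers the potential by more than $1$, and there are at most $Lw^*$ such steps. Altogether,
\begin{equation}
\label{EqRank}
\E\rank\Pi\le\E\big[|S|+|J|+N+(1+L)w^*\big]\le CA(F+\epsilon pT).
\end{equation}

\emph{Information.} Let $\pi(\omega\mid X^\sharp)$ be the law of the transcript. Let $\pi_0$ be its law when each cell enters $J$ independently with probability $\epsilon$ and the searches are run with $x=0$. No score under $\pi$ is smaller than the corresponding score under $\pi_0$. So the ratio of the two probabilities is at most $\exp(|z_k|/\tau_t)$ for a choice of cell $k$, and at most $1$ for a stop. Using $|z_k|/\tau_t\le1+z_k^2/\tau_t^2$, we obtain
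\begin{equation}
\label{EqKL}
\E\log\frac{\pi(\omega\mid X^\sharp)}{\pi_0(\omega)}\le\log(1/\epsilon)\,\E|J|+2\epsilon p+\E N+F\le CA(F+\epsilon pT).
\end{equation}

Let $g'$ be either $g$ or $HY$. It is centered Gaussian with covariance at most $2I$, and is independent of $\Theta$. The projection $\Pi$ is a function of $(\omega,\Theta)$. If $\omega$ were drawn from $\pi_0$ independently of the data, we would therefore have $\E\exp(\|\Pi g'\|^2/8-\rank\Pi)\le1$. The Donsker--Varadhan inequality, $\E_Pf\le\mathrm{KL}(P\|P')+\log\E_{P'}e^f$, now gives
\[
\E\|\Pi g'\|^2\le8\,\E\rank\Pi+8\,\E\log\frac{\pi(\omega\mid X^\sharp)}{\pi_0(\omega)}.
\]
Combining this with~\eqref{EqRank} and~\eqref{EqKL} proves the lemma.
\end{proof}

\section{Auxiliary lemma}
\label{AppAux}

\begin{Lemma}
\label{LemStein}
Let $\Gamma$ be a symmetric $p\times p$ matrix with eigenvalues in $[1/(2\kappa),1]$, at most $r$ of them below $1/2049$. Let $G,V\in\R^{p\times m}$ with $m\ge p$, and suppose $\tilde G=G+\Gamma^{-1/2}V$ satisfies $\tilde G\tilde G^T\succeq I/128$. Then
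\[
\cL\big((\tilde G\tilde G^T)^{-1},I\big)\le C\big\{\|GG^T-I\|_F^2+\|V\|_F^2+r\log(2\kappa)\big\}.
\]
\end{Lemma}

\begin{proof}
Let $s_1\ge\dots\ge s_p\ge128^{-1/2}$ be the singular values of $\tilde G$. The loss equals
\[
\sum_i(s_i^{-2}-1+2\log s_i)\le C\sum_i\log\{1+(s_i-1)^2\}.
\]
Let $O$ be a polar factor of $G$, with orthonormal rows, so that $\|G-O\|_F\le\|GG^T-I\|_F$. Put $\Delta=\tilde G-O$. Weyl's inequalities bound both $s_i-1$ and $1-s_{p+1-i}$ from above by the $i$th singular value of $\Delta$. Together with Hadamard's inequality, this gives
\[
\sum_i\log\{1+(s_i-1)^2\}\le2\log\det(I+\Delta\Delta^T)\le2\sum_i\log(1+\|\Delta^Tu_i\|^2),
\]
where the $u_i$ are orthonormal eigenvectors of $\Gamma$, with eigenvalues $\lambda_i$.

Write $\alpha_i=\|(G-O)^Tu_i\|^2$ and $\beta_i=\|V^Tu_i\|^2$. Then $\|\Delta^Tu_i\|^2\le2\alpha_i+2\beta_i/\lambda_i$. The $i$th term of the last sum is thus at most $C(\alpha_i+\beta_i)$ if $\lambda_i\ge1/2049$, and at most $\log(2\kappa)+2\alpha_i+2\beta_i$ otherwise. Summing over $i$ completes the proof.
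\end{proof}

\end{document}
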